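\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\lan{\langle}
\def\ran{\rangle}

\begin{document}

\title[Moser-Trudinger inequality for vector bundles]
{A short proof of the Moser-Trudinger inequality for vector bundles over a compact surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the sharp Moser-Trudinger inequality of Li, Liu and Yang for sections of a vector bundle over a compact surface, with a connection that need not preserve the metric. By solving one linear equation, we dominate a section locally by a scalar function on the disc with no more energy. Neither blow-up analysis nor the Green function of the bundle is used.
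\end{abstract}
\maketitle

\section{\bf Introduction and Main results}

Throughout, $(M,g)$ is a compact Riemannian surface without boundary. Fontana \cite{Fo}, extending the inequalities of Trudinger \cite{T} and Moser \cite{M}, proved that $\int_Me^{\alpha u^2}dV_g$ is uniformly bounded over the functions of mean zero and Dirichlet energy one if and only if $\alpha\leq4\pi$. Li, Liu and Yang \cite{LLY} carried this over to vector bundles.

Let $E$ be a smooth real vector bundle of rank $n\geq1$ over $M$, with a metric $h=\lan\cdot,\cdot\ran$ and a connection $\nabla$. No compatibility between $h$ and $\nabla$ is required. (A Hermitian bundle is treated as a real one.) Writing $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm on $M$, we put
\begin{align*}
H_0&=\{\zeta\in H^{1,2}(M,E):\nabla\zeta=0\},\\
H_1&=\{\sigma\in H^{1,2}(M,E):(\sigma,\zeta)=0\ \text{ for all }\zeta\in H_0\},\\
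\mathcal H_1&=\{\sigma\in H_1:\|\nabla\sigma\|=1\}.
\end{align*}
The purpose of this note is to give a simple proof of the main theorem of \cite{LLY}:

\begin{theorem}\label{main}
With the notation above,
\[
\sup_{\sigma\in\mathcal H_1}\int_Me^{4\pi|\sigma|^2}dV_g<+\infty .
\]
The supremum is infinite if $4\pi$ is replaced by any $\alpha>4\pi$.
\end{theorem}

Two further inequalities of \cite{LLY} follow at once.

\begin{corollary}\label{cor1}
There is a constant $C$ such that $\int_Me^{|\sigma|}dV_g\leq Ce^{\frac1{16\pi}\|\nabla\sigma\|^2}$ for every $\sigma\in H_1$.
\end{corollary}

\begin{corollary}\label{cor2}
Both assertions of Theorem \ref{main} remain true with $\mathcal H_1$ replaced by $\mathcal H_2=\{\sigma\in H_1:\|\nabla\sigma\|^2+\|\sigma\|^2=1\}$.
\end{corollary}

Here is the idea of the proof. Cutting off a section and taking its norm gives a scalar function on a disc, but may raise the energy by $K\|\cdot\|^2$ for some constant $K$. At the critical exponent no increase can be tolerated. We therefore first write
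\[
\sigma=\tau+\rho,\qquad \nabla^*\nabla\rho=K\tau ,
\]
with this same $K$. Then
\[
\|\nabla\sigma\|^2=\|\nabla\tau\|^2+2K\|\tau\|^2+\|\nabla\rho\|^2 .
\]
Half of the middle term pays for cutting off $\tau$. The other half, together with the last term, controls $\sup|\rho|^2$. It follows that locally $|\sigma|^2\leq w^2+C$, where $w$ is a function to which Moser's classical inequality applies:

\begin{theoremA}[Moser \cite{M}]
Let $B\subset\mathbb R^2$ be the unit disc. There is an absolute constant $C_0$ such that $\int_Be^{4\pi w^2}dx\leq C_0$ for all $w\in H^{1,2}_0(B)$ with $\int_B|\nabla_0w|^2dx\leq1$, where $\nabla_0$ is the Euclidean gradient.
\end{theoremA}

We include its short proof in the Appendix. Beyond basic facts on Sobolev spaces, we then rely only on the existence of isothermal coordinates \cite{C} and on the P\'olya-Szeg\H{o} inequality in the plane.

Let us compare this with earlier work. The proof in \cite{LLY} studies the blow-up of subcritical maximizers. It uses the classification of solutions of Liouville's equation, convergence to a Green section, a Pohozaev identity, and the Carleson-Chang refinement \cite{CC} of Theorem A. It also yields an explicit upper bound when blow-up occurs, which we do not pursue. The other general approach to such inequalities, due to Adams \cite{A} and developed in \cite{Fo,FM}, needs sharp kernel asymptotics and O'Neil's lemma. None of these tools appears below.

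Several of our ingredients are well known. The inequality $|\partial_i|u||\leq|D_iu|$ for a metric connection $D$ is Kato's \cite{K}. Absorbing a bounded remainder into an energy deficit is the device of Ruf \cite{R} and Lam-Lu \cite{LL}; see Fontana-Morpurgo-Qin \cite{FMQ} for a streamlined form. In those papers the remainder comes from truncating a scalar function. Splitting off a bounded low-frequency part is familiar from improved Moser-Trudinger inequalities, as in \cite{DM}, where a small loss in the constant is allowed. Our $\rho$ is the standard resolvent regularization of $\sigma$. What seems to be new is its use here, where it absorbs the errors from the cut-off and from $\nabla h\neq0$ with no loss in the constant.

Section 2 fixes notation and records two linear estimates. Section 3 shows that $4\pi$ cannot be increased. Section 4 contains the cut-off inequality, and Section 5 completes the proofs.

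\section{\bf Preliminaries}

We first recall the Poincar\'e inequality
\begin{equation}\label{poincare}
\|\sigma\|\leq C\|\nabla\sigma\|\qquad(\sigma\in H_1).
\end{equation}
If it failed, there would be $\sigma_k\in H_1$ with $\|\sigma_k\|=1$ and $\|\nabla\sigma_k\|\to0$. By Rellich's theorem a subsequence would converge in $L^2$, hence in $H^{1,2}$. The limit would have norm one and lie in $H_0\cap H_1=\{0\}$, which is absurd.

Fix $p\in M$ and isothermal coordinates centred at $p$, so that $g=e^f((dx^1)^2+(dx^2)^2)$. We write $B_r=\{|x|<r\}$ and $B=B_1$, and scale the coordinates so that the chart contains $\overline B$. Choose a smooth orthonormal frame $e_1,\dots,e_n$ of $E$ near $\overline B$. Sections over $B$ then become $\mathbb R^n$-valued functions, $h$ becomes the Euclidean product, and
\[
\nabla_i=\partial_i+\Gamma_i\qquad(i=1,2)
\]
with matrices $\Gamma_i$ smooth on $\overline B$. The measures $dV_g$ and $dx$ are comparable on $B$, and
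\begin{equation}\label{conformal}
|\nabla\sigma|^2dV_g=\sum_{i}|\nabla_i\sigma|^2dx .
\end{equation}
We also fix $\chi\in C_0^\infty(B)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/2}$. Constants may depend on these choices and on $M,g,E,h,\nabla$, but never on the section. Pointwise inequalities are meant almost everywhere, and $\Delta_0=\partial_1^2+\partial_2^2$.

\begin{lemma}\label{sup}
Suppose that $\rho\in H^{1,2}(M,E)$ and $F\in L^2(M,E)$ satisfy $(\nabla\rho,\nabla\phi)=(F,\phi)$ for all $\phi\in H^{1,2}(M,E)$. Then
\[
|\rho|\leq C\big(\|F\|+\|\nabla\rho\|+\|\rho\|\big)\quad\text{on }B_{1/2}.
\]
\end{lemma}

\begin{proof}
On $B$ the equation reads $\sum_i(-\partial_i+\Gamma_i^T)(\partial_i+\Gamma_i)\rho=e^fF$ in the sense of distributions. Hence $\Delta_0(\chi\rho)$ belongs to $L^2(B)$, with norm at most $C(\|F\|+\|\nabla\rho\|+\|\rho\|)$. Since $\chi\rho$ has compact support in $B$,
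\[
(\chi\rho)(x)=\frac1{2\pi}\int_B\log|x-y|\,\Delta_0(\chi\rho)(y)\,dy .
\]
The logarithm is locally square integrable, so the Cauchy-Schwarz inequality gives the claim.
\end{proof}

\section{\bf The best constant}

We test with Moser's functions.

\begin{lemma}\label{sharp}
There are $\sigma_k\in\mathcal H_1$ such that $\|\sigma_k\|\to0$ and $\int_Me^{\alpha|\sigma_k|^2}dV_g\to+\infty$ for every $\alpha>4\pi$.
\end{lemma}

\begin{proof}
Let $m_k=(2\pi k)^{-1/2}\min\{k,\log(1/|x|)\}$ on $B$, and extend $s_k=m_ke_1$ by zero to $M$. We have $\int_B|\nabla_0m_k|^2dx=1$ and $\|s_k\|\to0$, so $\|\nabla s_k\|\to1$ by \eqref{conformal}.

The space $H_0$ is closed in $L^2$, because the $L^2$ and $H^{1,2}$ norms agree on it. Let $\zeta_k$ be the $L^2$ projection of $s_k$ onto $H_0$. Then $\|\zeta_k\|\leq\|s_k\|\to0$, and Lemma \ref{sup} with $F=0$ shows that $\zeta_k\to0$ uniformly on $B_{1/2}$.

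The sections $\sigma_k=(s_k-\zeta_k)/\|\nabla s_k\|$ lie in $\mathcal H_1$ and tend to zero in $L^2$. On $B_{e^{-k}}$ they satisfy $|\sigma_k|^2=(1+o(1))k/2\pi$ uniformly. Thus, for $\alpha>4\pi$,
\[
\int_Me^{\alpha|\sigma_k|^2}dV_g\geq C^{-1}\exp\Big(\big(\tfrac{\alpha}{2\pi}-2+o(1)\big)k\Big)\to+\infty .\qedhere
\]
\end{proof}

\section{\bf An application of Kato's inequality}

The point of the next lemma is that $\|\nabla\tau\|^2$ has coefficient exactly one, even when $\nabla h\neq0$.

\begin{lemma}\label{kato}
There is a constant $K>0$ such that, for every $\tau\in H^{1,2}(M,E)$, the function $v=\chi|\tau|\in H_0^{1,2}(B)$ satisfies
\[
\int_B|\nabla_0v|^2dx\leq\|\nabla\tau\|^2+K\|\tau\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\Gamma_i=A_i+S_i$ with $A_i$ skew-symmetric and $S_i$ symmetric. Put $u=\chi\tau$, $D_i=\partial_i+A_i$ and $T_i=\chi S_i-(\partial_i\chi)I$. Then $\chi\nabla_i\tau=D_iu+T_i\tau$, so
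\begin{equation}\label{expand}
|\nabla_i\tau|^2\geq|\chi\nabla_i\tau|^2\geq|D_iu|^2+2\lan D_iu,T_i\tau\ran .
\end{equation}
Since $A_i$ is skew-symmetric, $\partial_iv=\lan D_iu,u/|u|\ran$ where $u\neq0$, while $\partial_iv=0$ almost everywhere on $\{u=0\}$. This gives Kato's inequality $|\partial_iv|\leq|D_iu|$. Since $T_i$ is symmetric,
\[
2\lan D_iu,T_i\tau\ran=\partial_i\lan\tau,\chi T_i\tau\ran+\lan\tau,R_i\tau\ran ,
\]
where $R_i=2T_i\big((\partial_i\chi)I+\chi A_i\big)-\partial_i(\chi T_i)$ is a bounded matrix independent of $\tau$. The function $\lan\tau,\chi T_i\tau\ran$ is in $W^{1,1}$ and has compact support in $B$, so its derivatives have integral zero. Now integrate \eqref{expand} over $B$, sum over $i$, and use \eqref{conformal}.
\end{proof}

\section{\bf The proof of Theorem \ref{main}}

The theorem is a consequence of the following pointwise estimate.

\begin{proposition}\label{dom}
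There is a constant $C_1$ such that for each $\sigma\in\mathcal H_1$ one can find $w\in H^{1,2}_0(B)$ with
\[
\int_B|\nabla_0w|^2dx\leq1\qquad\text{and}\qquad|\sigma|^2\leq w^2+C_1^2\quad\text{on }B_{1/2}.
\]
\end{proposition}

\begin{proof}
Let $K$ be the constant of Lemma \ref{kato}. By the Riesz representation theorem there is $\rho\in H^{1,2}(M,E)$ with $(\nabla\rho,\nabla\phi)+K(\rho,\phi)=K(\sigma,\phi)$ for all $\phi\in H^{1,2}(M,E)$. In terms of $\tau=\sigma-\rho$, this says that
\begin{equation}\label{resolvent}
(\nabla\rho,\nabla\phi)=K(\tau,\phi).
\end{equation}
Taking $\phi\in H_0$ shows that $\tau\in H_1$, and hence $\rho\in H_1$. Taking $\phi=\tau$ gives
\[
1=\|\nabla\tau+\nabla\rho\|^2=\|\nabla\tau\|^2+2K\|\tau\|^2+\|\nabla\rho\|^2 .
\]
Put $v=\chi|\tau|$ and $a=\int_B|\nabla_0v|^2dx$. Combining the last identity with Lemma \ref{kato}, we get
\begin{equation}\label{deficit}
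K\|\tau\|^2+\|\nabla\rho\|^2\leq1-a .
\end{equation}
In particular $a\leq1$. Apply Lemma \ref{sup} to \eqref{resolvent}, and then use \eqref{poincare} and \eqref{deficit}:
\[
|\rho|\leq C\big(K\|\tau\|+\|\nabla\rho\|\big)\leq C_1\sqrt{1-a}\quad\text{on }B_{1/2}.
\]
Let $w=v/\sqrt a$ if $a>0$. If $a=0$, then $v=0$ and we let $w=0$. In both cases $\int_B|\nabla_0w|^2dx\leq1$, and on $B_{1/2}$ the Cauchy-Schwarz inequality gives
\[
|\sigma|\leq|\tau|+|\rho|\leq\sqrt a\,w+\sqrt{1-a}\,C_1\leq\sqrt{w^2+C_1^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dom} and Theorem A, every $\sigma\in\mathcal H_1$ satisfies
\[
\int_{B_{1/2}}e^{4\pi|\sigma|^2}dV_g\leq C_0\,e^{4\pi C_1^2}\sup_Be^f .
\]
The point $p$ was arbitrary, and finitely many of the discs $B_{1/2}$ cover $M$. This proves the bound. Sharpness is Lemma \ref{sharp}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
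If $0\neq\sigma\in H_1$, then $\hat\sigma=\sigma/\|\nabla\sigma\|$ lies in $\mathcal H_1$, and $|\sigma|\leq4\pi|\hat\sigma|^2+\frac1{16\pi}\|\nabla\sigma\|^2$. This gives Corollary \ref{cor1}. If $\sigma\in\mathcal H_2$, then $|\sigma|\leq|\hat\sigma|$, which gives the bound in Corollary \ref{cor2}. For sharpness, use $\sigma_k/(1+\|\sigma_k\|^2)^{1/2}\in\mathcal H_2$, with $\sigma_k$ from Lemma \ref{sharp}.
\end{proof}

\begin{remark}
The same argument gives a stronger inequality. Let $0\leq\lambda<\inf\{\|\nabla\sigma\|^2:\sigma\in H_1,\ \|\sigma\|=1\}$ and $Q(\sigma,\phi)=(\nabla\sigma,\nabla\phi)-\lambda(\sigma,\phi)$. Then
\[
\sup_{\sigma\in H_1,\ Q(\sigma,\sigma)\leq1}\int_Me^{4\pi|\sigma|^2}dV_g<+\infty .
\]
Indeed, $Q$ is a scalar product on $H_1$ equivalent to that of $H^{1,2}$. So there is $\rho\in H_1$ with $Q(\rho,\phi)=(K+\lambda)(\tau,\phi)$ for all $\phi\in H_1$, where $\tau=\sigma-\rho$. Both sides vanish for $\phi\in H_0$, so the identity holds for all $\phi$. Taking $\phi=\tau$ gives
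\[
Q(\sigma,\sigma)=\|\nabla\tau\|^2+(2K+\lambda)\|\tau\|^2+Q(\rho,\rho).
\]
Hence \eqref{deficit} holds with $Q(\rho,\rho)$ in place of $\|\nabla\rho\|^2$, and one concludes as before, using Lemma \ref{sup} with $F=(K+\lambda)\tau+\lambda\rho$. For scalar functions, inequalities of this type are due to Tintarev \cite{Ti} in the plane and to Yang \cite{Y} on closed surfaces.
\end{remark}

\section{\bf Appendix}

For completeness we prove Theorem A, with $C_0=22\pi$. The argument is the simplest case of the Adams-Garsia lemma \cite{A}, and no novelty is claimed for it.

\begin{proof}[Proof of Theorem A]
The P\'olya-Szeg\H{o} inequality (see \cite[Lemma 7.17]{LiL}) says that the symmetric decreasing rearrangement of $|w|$ belongs to $H^{1,2}_0(B)$ and has no larger Dirichlet energy than $w$. We may therefore assume that $w=w(r)\geq0$ is radial. Put $\psi(t)=\sqrt{4\pi}\,w(e^{-t/2})$ for $t\geq0$. Then
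\[
\psi(0)=0,\qquad\int_0^\infty\psi'^2dt\leq1,\qquad\int_Be^{4\pi w^2}dx=\pi\int_0^\infty e^{\psi(t)^2-t}dt .
\]
By the Cauchy-Schwarz inequality, $\psi(t)^2\leq t\int_0^t\psi'^2\leq t$.

For $R>0$ let $Z_R=\{t\geq0:t-\psi(t)^2\leq R\}$. Suppose that $s$ and $t=s+d$ lie in $Z_R$, with $s\geq2R$ and $d>0$. Then $\int_s^t\psi'^2\leq1-\psi(s)^2/s\leq R/s$, so $\psi(t)\leq\sqrt s+\sqrt{Rd/s}$. Squaring, we obtain
\[
s+d-R\leq\psi(t)^2\leq s+2\sqrt{Rd}+\frac{Rd}{s}\leq s+\Big(4R+\frac d4\Big)+\frac d2 .
\]
Thus $d\leq20R$, and $Z_R$ has measure $|Z_R|\leq22R$. By Fubini's theorem,
\[
\int_0^\infty e^{\psi(t)^2-t}dt=\int_0^\infty|Z_R|\,e^{-R}dR\leq22 .\qedhere
\]
\end{proof}

\end{document}
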